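\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[equation]{Setup}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\Der}{\operatorname{D}}
\newcommand{\dgDer}{\mathbf{D}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dgHom}{\mathbf{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
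\newcommand{\Hqe}{\operatorname{Hqe}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}

\begin{document}

\title[$Q$-shaped derived categories via compactness]
{A short proof that $Q$-shaped derived categories are derived categories of
  differential graded bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Jasso showed that the $Q$-shaped derived category of an algebra $A$ is the
  derived category of $A\otimes\PP$, for a differential graded category $\PP$
  independent of $A$, provided that $A$ is finitely generated or flat as a
  module over the ground ring. We give a short proof, based on the definition of
  a compact object and the Five Lemma. It needs neither hypothesis, so the
  theorem and the resulting derived invariance hold for every algebra.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A cochain complex of modules over an algebra $A$ is a diagram of a particular
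shape. Following an insight of Iyama and Minamoto~\cite{IM15}, Holm and
J{\o}rgensen~\cite{HJ22} attached a triangulated category $\Der_Q(A)$ to
diagrams of many other shapes $Q$, and they later proved that it is compactly
generated~\cite{HJ24}. It is natural to ask whether the roles of $A$ and $Q$ can
be separated. For a family of shapes over a field, Gratz, Holm, J{\o}rgensen and
Stevenson~\cite{GHJS24} used a tilting object to obtain an equivalence
$\Der_Q(A)\simeq\Der(A\otimes\Gamma)$ with $\Gamma$ an algebra independent of
$A$. Jasso~\cite[Thm.~1.1]{Jas25} treated all shapes by allowing $\Gamma$ to be
a differential graded (dg) category, assuming that $A$ is finitely generated or
flat as a module over the ground ring. We give a simpler proof of Jasso's
theorem, in which this assumption plays no role.

\begin{theorem}
  \label{thm:main}
  Let $\kk$ be a hereditary commutative noetherian ring and $Q$ a small
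  $\kk$-category as in Setup~\ref{setup}. There is a small dg category $\PP$,
  depending only on $\kk$ and $Q$, such that for every $\kk$-algebra $A$ there
  is an equivalence of dg enhanced triangulated categories
  \[
    \Der_Q(A)\simeq\Der(A\otimes\PP).
  \]
\end{theorem}

The tensor product is the underived one, and $\PP$ is the dg category used
in~\cite{Jas25}: its objects are complete resolutions of the stalk $Q$-modules.
Since $\kk=\ZZ$ is allowed, $A$ can be any ring. This includes rings such as
$\mathbb{F}_p[x]$ that are neither flat nor finitely generated as abelian
groups; to our knowledge this case is new.

As in~\cite{Jas25}, Keller's Recognition Theorem and the compact generation
theorem of Holm and J{\o}rgensen reduce the problem to showing that, for
$P,P'\in\PP$, the canonical map
\[
  A\otimes\dgHom_Q(P,P')\longrightarrow
  \dgHom_{A\otimes Q}(A\otimes P,A\otimes P')\cong\dgHom_Q(P,A\otimes P')
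\]
is a quasi-isomorphism. The two outer terms do not involve the multiplication of
$A$, so we may replace $A$ by an arbitrary $\kk$-module $V$. For free $V$, the
assertion follows at once from the compactness of $P$. An arbitrary $V$ has a
projective resolution of length one, and the Five Lemma finishes the argument.

The proof in~\cite{Jas25} analyses the same map degree by degree. It needs
complete resolutions with finitely generated terms~\cite[Sec.~5]{HJ24}, a
tensor-evaluation isomorphism for these terms, and an auxiliary dg category. It
then treats the finitely generated and the flat case by different arguments, the
second of which compares morphisms into a resolution with morphisms into the
module resolved. None of these steps occurs here, and we import no result for
the proof of Theorem~\ref{thm:main} that is not also imported there.

The reduction above, including the comparison functor, is due to Jasso, and it
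has a precursor in~\cite[Sec.~3]{GHJS24}. Testing a natural map on free objects
and then passing to sums and cones is a standard device; see Keller's infinite
d\'evissage~\cite[Sec.~4.2]{Kel94} and Neeman's proof of the projection
formula~\cite[Prop.~5.3]{Nee96}. Our contribution is to observe that this device
replaces all the computations. Over a field, G\'omez, Jasso and
Nielsen~\cite{GJN26} prove an analogous formula for Hopfological derived
categories by $\infty$-categorical methods, and refer to~\cite{Jas25} for the
$Q$-shaped one.

Section~\ref{sec:prelim} states the definitions and the results that we quote.
Section~\ref{sec:main} contains the proof, followed by two consequences that
were obtained in~\cite[Sec.~3.2]{Jas25} for flat algebras and now hold for all
algebras. The stalks may be replaced by any compact generators of $\Der_Q(\kk)$
(Corollary~\ref{cor:generators}), and $\Der_Q(A)$ depends only on the dg
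enhanced categories $\Der(A)$ and $\Der_Q(\kk)$
(Corollary~\ref{cor:invariance}).

\begin{conventions}
  Categories and functors are linear over a commutative ring $\kk$, and
  $\otimes$ means $\otimes_\kk$. Modules are right modules, complexes are graded
  cohomologically, and algebras are concentrated in degree $0$.
\end{conventions}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Differential graded categories}

We follow~\cite{Kel94,Kel06}. For complexes $X$ and $Y$ of modules,
$\dgHom(X,Y)$ is the complex with degree $n$ component
$\prod_j\Hom(X^j,Y^{j+n})$ and differential $f\mapsto d_Yf-(-1)^nfd_X$. Its
$n$-th cohomology consists of the homotopy classes of cochain maps $X\to Y[n]$.
If $A$ is an algebra and $\B$ is a dg category, then $A\otimes\B$ has the
objects of $\B$ and the morphism complexes $A\otimes\B(x,y)$, with
\[
  d(a\otimes f)=a\otimes df,\qquad (b\otimes g)(a\otimes f)=ba\otimes gf.
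\]

A dg functor is a \emph{quasi-equivalence} if it is a quasi-isomorphism on all
morphism complexes and is essentially surjective on $\HH^0$. Inverting the
quasi-equivalences gives the category $\Hqe$, and an equivalence of dg enhanced
triangulated categories is an isomorphism in $\Hqe$ between the enhancements.
The derived category $\Der(\B)$ of a small dg category has a standard
enhancement $\dgDer(\B)$, and a quasi-equivalence $\B\to\B'$ induces an
isomorphism $\dgDer(\B)\cong\dgDer(\B')$ in $\Hqe$~\cite[Sec.~3.8]{Kel06}.

An object $X$ of a triangulated category with coproducts is \emph{compact} if
$\Hom(X,-)$ preserves coproducts. A set of compact objects is a \emph{set of
  compact generators} if every non-zero object receives a non-zero morphism from
a shift of one of its members.

\subsection{$Q$-shaped derived categories}

The following hypotheses are those of~\cite[Setup~2.9]{HJ24}. They are
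self-dual, so the results of Holm and J{\o}rgensen on left modules apply to
right modules as well.

\begin{setup}
  \label{setup}
  The ring $\kk$ is hereditary and noetherian, and $Q$ is a small $\kk$-category
  with the following properties.
  \begin{enumerate}
  \item Each $Q(p,q)$ is a finitely generated projective $\kk$-module.
  \item For each $q$, only finitely many $p$ have $Q(p,q)\neq0$ or
    $Q(q,p)\neq0$.
  \item There are an autoequivalence $\mathbb{S}$ of $Q$ and a natural
    isomorphism $Q(p,q)\cong\Hom_\kk(Q(q,\mathbb{S}p),\kk)$.
  \item There is a nilpotent ideal $\rad$ of $Q$ such that $\rad(p,q)=Q(p,q)$
    for $p\neq q$ and the unit map $\kk\to Q(q,q)/\rad(q,q)$ is bijective for
    each $q$.
  \end{enumerate}
  The \emph{stalk} at $q\in Q$ is the $Q$-module $S_q\coloneqq Q(-,q)/\rad(-,q)$.
\end{setup}

Let $A$ be any $\kk$-algebra. An $(A\otimes Q)$-module is a functor from
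$Q^{\mathrm{op}}$ to $A$-modules. The objectwise tensor product $A\otimes-$ is
left adjoint to the functor that forgets the action of $A$. The latter is exact,
so $A\otimes-$ preserves projectives. For complexes $X$ of $Q$-modules and $Y$
of $(A\otimes Q)$-modules, restriction along $x\mapsto1\otimes x$ is an
isomorphism of complexes
\begin{equation}
  \label{eq:adjunction}
  \dgHom_{A\otimes Q}(A\otimes X,Y)\xrightarrow{\ \sim\ }\dgHom_Q(X,Y).
\end{equation}

An $(A\otimes Q)$-module $E$ is \emph{exact} if its underlying $Q$-module has
finite projective dimension. A module $M$ is \emph{semi-projective} if
$\Ext^1_{A\otimes Q}(M,E)=0$ for all exact $E$. The semi-projective modules form
a Frobenius exact category. Its projective-injective objects are the projective
modules, which are precisely the exact semi-projective ones. Its stable category
is the \emph{$Q$-shaped derived category}
$\Der_Q(A)$~\cite[Thms.~6.1 and~6.5]{HJ22}.

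\begin{theorem}[{Holm--J{\o}rgensen~\cite[Prop.~3.2 and Thm.~D]{HJ24}}]
  \label{thm:HJ}
  For every $\kk$-algebra $A$, the modules $A\otimes S_q$, $q\in Q$, are
  semi-projective and form a set of compact generators of $\Der_Q(A)$.
\end{theorem}

\subsection{Keller's Recognition Theorem}

For a complex $P$, let $C^i(P)$ be the cokernel of $P^{i-1}\to P^i$. A
\emph{complete resolution} of a module $M$ is an acyclic complex $P$ of
projective $(A\otimes Q)$-modules such that every $C^i(P)$ is semi-projective
and $C^0(P)\cong M$. The complete resolutions form a dg category $\dgDer_Q(A)$.
As for any Frobenius category, $C^0$ induces an equivalence
\[
  \HH^0(\dgDer_Q(A))\xrightarrow{\ \sim\ }\Der_Q(A),
\]
see~\cite[Sec.~4.3]{Kel94}; we treat it as an identification. This is the dg
enhancement used in~\cite{Jas25}. Semi-projective modules are closed under
direct sums. Hence so are complete resolutions, and their termwise direct sums
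are the coproducts in $\HH^0(\dgDer_Q(A))$. We need the following case of
Keller's theorem.

\begin{theorem}[{Keller~\cite[Sec.~4.3]{Kel94}}]
  \label{thm:Keller}
  Let $\G\subseteq\dgDer_Q(A)$ be a full dg subcategory whose objects form a set
  of compact generators of $\Der_Q(A)$. Then the dg functor
  $X\mapsto\dgHom_{A\otimes Q}(-,X)|_\G$ induces an isomorphism
  $\dgDer_Q(A)\cong\dgDer(\G)$ in $\Hqe$.
\end{theorem}

\section{Main results}
\label{sec:main}

\subsection{The proof of Theorem~\ref{thm:main}}

Every projective $Q$-module is a summand of a direct sum of representables, so
its values are projective $\kk$-modules by Setup~\ref{setup}(1). We use this in
both lemmas. The first says that complete resolutions survive extension of
scalars; compare~\cite[Sec.~2.4.3]{Jas25} and~\cite[Sec.~1]{HJ26}.

\begin{lemma}
  \label{lem:resolutions}
  If $P\in\dgDer_Q(\kk)$ is a complete resolution of $M$, then $A\otimes P$ is a
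  complete resolution of $A\otimes M$.
\end{lemma}
\begin{proof}
  Each $P(q)$ is an acyclic complex of projective $\kk$-modules. Its cocycles
  are projective because $\kk$ is hereditary, so it is contractible. Therefore
  $A\otimes P$ is an acyclic complex of projective $(A\otimes Q)$-modules, and
  $C^i(A\otimes P)=A\otimes C^i(P)$ by right exactness. The truncations
  $P^{\leq i}$ and $A\otimes P^{\leq i}$ are thus projective resolutions of
  $C^i(P)$ and $A\otimes C^i(P)$. For exact $E$, the
  adjunction~\eqref{eq:adjunction} now gives
  \[
    \Ext^1_{A\otimes Q}(A\otimes C^i(P),E)\cong\Ext^1_Q(C^i(P),E)=0.\qedhere
  \]
\end{proof}

\begin{lemma}
  \label{lem:key}
  Let $P,P'\in\dgDer_Q(\kk)$, with $P$ compact in $\Der_Q(\kk)$. For every
  $\kk$-module $V$, the natural map of complexes
  \[
    \theta_V\colon V\otimes\dgHom_Q(P,P')\longrightarrow\dgHom_Q(P,V\otimes P'),
    \qquad v\otimes f\longmapsto(x\mapsto v\otimes f(x)),
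  \]
  is a quasi-isomorphism.
\end{lemma}
\begin{proof}
  If $V$ is free on a set $I$, then $\theta_V$ is the canonical map
  \[
    \textstyle\bigoplus_I\dgHom_Q(P,P')\longrightarrow\dgHom_Q(P,\bigoplus_IP').
  \]
  This map is injective. It is bijective on $\HH^n$ because
  $\Hom_{\Der_Q(\kk)}(P,-)$ preserves the coproduct $\bigoplus_IP'[n]$. Passing
  to direct summands, $\theta_V$ is an injective quasi-isomorphism whenever $V$
  is projective.

  For arbitrary $V$, choose an exact sequence $0\to V_1\to V_0\to V\to0$ with
  $V_0$ and $V_1$ projective, which is possible since $\kk$ is hereditary. Put
  $F\coloneqq\dgHom_Q(P,P')$ and consider the commutative diagram
  \begin{equation}
    \label{eq:diagram}
    \begin{tikzcd}[column sep=small]
      V_1\otimes F\rar\dar{\theta_{V_1}}
      &V_0\otimes F\rar\dar{\theta_{V_0}}
      &V\otimes F\dar{\theta_V}\\
      \dgHom_Q(P,V_1\otimes P')\rar
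      &\dgHom_Q(P,V_0\otimes P')\rar
      &\dgHom_Q(P,V\otimes P').
    \end{tikzcd}
  \end{equation}
  The bottom row is a short exact sequence, because the terms of $P'$ have
  projective values and the terms of $P$ are projective $Q$-modules. The top row
  is right exact. Its first map is injective by the left square, since
  $\theta_{V_1}$ and the first map of the bottom row are injective. So both rows
  are short exact, and the Five Lemma applied to their long exact cohomology
  sequences shows that $\theta_V$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Choose a complete resolution $P_q$ of each stalk $S_q$, and let
  $\PP\subseteq\dgDer_Q(\kk)$ be the full dg subcategory on the $P_q$. These
  objects are compact by Theorem~\ref{thm:HJ} for the algebra $\kk$. Let
  $\G\subseteq\dgDer_Q(A)$ be the full dg subcategory on the complexes
  $A\otimes P_q$. By Lemma~\ref{lem:resolutions} and Theorem~\ref{thm:HJ}, they
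  are complete resolutions and form a set of compact generators of $\Der_Q(A)$.

  Left multiplication $\lambda_a$ by $a\in A$ is an endomorphism of the right
  $A$-module $A$, and $\lambda_b\lambda_a=\lambda_{ba}$. Since $\lambda_a$ has
  degree $0$ and $A\otimes P_q$ has differential $1\otimes d$, we obtain a dg
  functor
  \[
    \varphi\colon A\otimes\PP\longrightarrow\G,\qquad
    P_q\longmapsto A\otimes P_q,\qquad a\otimes f\longmapsto\lambda_a\otimes f,
  \]
  which is surjective on objects. We have
  $(\lambda_a\otimes f)(1\otimes x)=a\otimes f(x)$, so the
  isomorphism~\eqref{eq:adjunction} identifies the action of $\varphi$ on each
  morphism complex with $\theta_A$. By Lemma~\ref{lem:key}, $\varphi$ is a
  quasi-equivalence. Together with Theorem~\ref{thm:Keller}, this gives
  isomorphisms in $\Hqe$
  \[
    \dgDer_Q(A)\cong\dgDer(\G)\cong\dgDer(A\otimes\PP).\qedhere
  \]
\end{proof}

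\begin{remark}
  For completeness, we recall why Theorem~\ref{thm:HJ} holds.
  By~\cite[Thm.~7.1]{HJ22}, a module $M$ is exact if and only if
  $\Ext^i_Q(S_q,M)=0$ for all $q\in Q$ and $i>0$. Hence $S_q$ is
  semi-projective. By Lemma~\ref{lem:resolutions}, which does not use
  Theorem~\ref{thm:HJ}, so is $A\otimes S_q$, and for semi-projective $M$ and
  $i>0$ we have
  \[
    \Hom_{\Der_Q(A)}(A\otimes S_q,\Sigma^iM)\cong
    \Ext^i_{A\otimes Q}(A\otimes S_q,M)\cong\Ext^i_Q(S_q,M).
  \]
  If all these groups vanish, then $M$ is exact, hence projective. This proves
  generation. The representable $Q$-modules are noetherian by
  Setup~\ref{setup}(1) and~(2), so $S_q$ has a resolution by finite sums of
  representables and $\Ext^i_Q(S_q,-)$ preserves direct sums. This proves
  compactness.
\end{remark}

\subsection{Consequences of Theorem~\ref{thm:main}}

We keep Setup~\ref{setup} and place no condition on the algebras.

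\begin{corollary}[Change of compact generators]
  \label{cor:generators}
  Let $\PP'\subseteq\dgDer_Q(\kk)$ be a full dg subcategory whose objects form a
  set of compact generators of $\Der_Q(\kk)$. Then
  $\dgDer_Q(A)\cong\dgDer(A\otimes\PP')$ in $\Hqe$ for every $\kk$-algebra $A$.
\end{corollary}
\begin{proof}
  By Lemma~\ref{lem:resolutions}, $A\otimes-$ is a dg functor
  $\dgDer_Q(\kk)\to\dgDer_Q(A)$, so it induces a triangle functor on $\HH^0$.
  The objects of $\PP$ and those of $\PP'$ generate the same thick subcategory,
  namely that of the compact objects~\cite[Sec.~5.3]{Kel94}. Their images
  therefore generate the same thick subcategory of $\Der_Q(A)$. It follows that
  the complexes $A\otimes P$, $P\in\PP'$, form a set of compact generators, and
  the proof of Theorem~\ref{thm:main} applies with $\PP'$ in place of $\PP$.
\end{proof}

The last result uses the Morita invariance of the derived tensor product of
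small dg categories: if $\dgDer(\A_1)\cong\dgDer(\A_2)$ and
$\dgDer(\B_1)\cong\dgDer(\B_2)$ in $\Hqe$, then
$\dgDer(\A_1\Lotimes\B_1)\cong\dgDer(\A_2\Lotimes\B_2)$ in $\Hqe$;
see~\cite[Cor.~7.6]{Toe07} and~\cite[Sec.~1.6]{Tab15}. We apply it as Jasso
does. The only new point is that flatness comes from $\PP$ rather than from $A$.

\begin{corollary}[Derived invariance]
  \label{cor:invariance}
  Let $Q_1$ and $Q_2$ satisfy Setup~\ref{setup}, and let $A_1$ and $A_2$ be
  $\kk$-algebras. If $\dgDer_{Q_1}(\kk)\cong\dgDer_{Q_2}(\kk)$ and
  $\dgDer(A_1)\cong\dgDer(A_2)$ in $\Hqe$, then
  $\dgDer_{Q_1}(A_1)\cong\dgDer_{Q_2}(A_2)$ in $\Hqe$.
\end{corollary}
\begin{proof}
  Let $\PP_i$ be the dg category attached to $Q_i$, and let $F$ be one of its
  morphism complexes. The top row of~\eqref{eq:diagram} is short exact for every
  $V$, so $\Tor_1^\kk(V,F^n)=0$ and the terms of $F$ are flat. As $\kk$ is
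  hereditary, their submodules are flat too. Thus $F$ is an extension of two
  complexes with flat terms and zero differential, given by its cocycles and its
  coboundaries. It follows that $-\otimes F$ preserves acyclic complexes, and
  hence quasi-isomorphisms. Consequently
  $A_i\Lotimes\PP_i\cong A_i\otimes\PP_i$ in $\Hqe$, and Theorem~\ref{thm:main}
  gives
  \[
    \dgDer_{Q_i}(A_i)\cong\dgDer(A_i\Lotimes\PP_i),\qquad
    \dgDer_{Q_i}(\kk)\cong\dgDer(\PP_i).
  \]
  The claim follows from Morita invariance.
\end{proof}

\end{document}
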